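\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\we}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\opd}{\ol\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}
\newtheorem{exa}[lem]{Example}

\title{Strong KT and astheno-K\"ahler structures\\ on nilmanifolds without invariance}
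\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{Abstract.} We classify the compact complex manifolds, of
any dimension $n\ge3$, that are homotopy equivalent to a nilmanifold and carry a
Hermitian metric with $\pd\opd\om^{n-2}=0$. Each is biholomorphic to a
nilmanifold with an invariant complex structure having at least $n-1$
independent closed $(1,0)$-forms, and the existence of the metric is decided by
the signs of a single $(2,2)$-form. The underlying real Lie algebras are
determined. For $n=3$ it follows that the classification of strong KT
nilmanifolds by Fino, Parton and Salamon holds with no invariance assumption.}

\section*{Introduction}

A Hermitian metric on a complex $n$-manifold, with fundamental form $\om$, is
called \emph{strong KT} (SKT) if $\pd\opd\om=0$, and \emph{astheno-K\"ahler}
\cite{JY} if $\pd\opd\om^{n-2}=0$. We allow K\"ahler metrics in both
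definitions. The two conditions coincide for $n=3$. Fino, Parton and Salamon
\cite{FPS} solved the resulting equation on 6-dimensional nilmanifolds
$M=\Ga\bs G$, assuming that the complex structure and the metric both come from
left-invariant tensors on $G$. They found that the complex structure has two
independent closed $(1,0)$-forms, that its coefficients satisfy one quadratic
equation, and that only four non-abelian Lie algebras occur.

Later work has removed the invariance of the metric and raised the dimension.
An SKT metric can be averaged to an invariant one \cite{Ug}. SKT nilmanifolds of
dimension 8 are described in \cite{EFV}, and Arroyo and Nicolini \cite{AN} proved
that in every dimension they are at most 2-step. Astheno-K\"ahler nilmanifolds
were constructed by Fino and Tomassini \cite{FT}, and obstructions were found by
Sferruzza and Tomassini \cite{ST} and by Chiose and R\u asdeaconu \cite{CR}. The
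strongest structural result that we know of is due to Latorre and Ugarte
\cite{LU}: for $n=4$, an astheno-K\"ahler nilmanifold is at most 2-step, has
$b_1\ge6$, and its complex structure is of `special type'. They point out that
averaging does not apply, a priori, to the non-linear astheno-K\"ahler equation.

All these classifications assume that the complex structure is invariant. This
is a real restriction, since even $T^6$ has complex structures for which it is
not a complex torus \cite{Som}. In the K\"ahler case the assumption is known to
be unnecessary: a compact K\"ahler manifold with the homotopy type of a
nilmanifold is a complex torus \cite{BG,Has,Cat,BC}.

In this paper we classify astheno-K\"ahler manifolds with the homotopy type of a
nilmanifold. There is no restriction on the dimension, and no assumption on the
complex structure, the metric or the smooth structure. The complex structure
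turns out to be invariant and of special type, and an invariant astheno-K\"ahler
metric exists whenever any does. The main theorem is stated in \S1, where its
elementary half is proved. As far as we know, the invariance is new for every
$n\ge3$, including the SKT case $n=3$, and for $n\ge5$ the structure equations
are new even if invariance is assumed.

The other half of the proof replaces calculations with structure constants by
global arguments. In \S2 we set up a Hodge index theorem, in the manner familiar
for surfaces \cite{Bu} and used for astheno-K\"ahler manifolds in \cite{CR}. In
\S3 we prove a maximum principle along the leaves defined by the holomorphic
1-forms, which need not be compact. These are combined in \S4 to deform a given
homotopy equivalence into a biholomorphism. The real Lie algebras are classified
in \S5, where we find that the two exceptions met by \cite{FPS} in dimension 6
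account for all the exceptions in every dimension.

\section{Structure equations and metrics}

On a complex manifold we let $J$ act on forms of type $(p,q)$ as multiplication
by $i^{q-p}$. This is an automorphism of the exterior algebra, and is the
identity in top degree. For a real 1-form $\be$, the form $\be+iJ\be$ has type
$(1,0)$ and $\be\we J\be$ is semi-positive. We put $d^c=JdJ^{-1}=i(\opd-\pd)$,
so that $dd^c=2i\pd\opd$ commutes with $J$. For functions $u$ and 1-forms $\be$,
\begin{equation}\label{dc}
d^cu=Jdu,\qquad d^c\be=-JdJ\be,\qquad d^cJ\be=Jd\be.
\end{equation}
If $dd^c\be=0$ then also $dd^cJ\be=0$, and \eqref{dc} gives
\begin{equation}\label{basic}
dd^c(\be\we J\be)=-\,d\be\we Jd\be-dJ\be\we JdJ\be.
\end{equation}
We shall often use the fact that $\int dd^c\si\we\tau=\int\si\we dd^c\tau$ on a
compact manifold.

A nilmanifold is a compact quotient $M=\Ga\bs G$ of a simply-connected nilpotent
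Lie group by a lattice. We regard $\La^*\g^*$ as the space of invariant forms on
$M$. By Nomizu's theorem \cite{No}, its inclusion in the de Rham complex is an
isomorphism on cohomology. An invariant complex structure is of \emph{special
type} if it has a basis $(\al^j)$ of $(1,0)$-forms with
\begin{equation}\label{special}
\left\{\begin{array}{l}
d\al^1=\dots=d\al^{n-1}=0,\\[3pt]
d\al^n=F\in\La^2\langle\al^1,\dots,\al^{n-1},\ol\al^1,\dots,\ol\al^{n-1}\rangle,
\qquad F^{0,2}=0.
\end{array}\right.
\end{equation}
The form $F=F_1+iF_2$ is defined on the quotient $V\cong\C^{n-1}$ of $\g$ on
which $\al^1,\dots,\al^{n-1}$ are coordinates. To it we associate the real
$(2,2)$-form
\begin{equation}\label{Psi}
\Psi=F^{1,1}\we\ol{F^{1,1}}-F^{2,0}\we\ol{F^{2,0}}=F_1\we JF_1+F_2\we JF_2.
\end{equation}
Its restriction to a complex 2-plane in $V$ is a real multiple of the volume
form, and so has a sign. We call $\Psi$ \emph{indefinite} if it is positive on
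one complex 2-plane and negative on another.

\begin{teo}\label{main}
Let $X$ be a compact complex manifold of dimension $n\ge3$, and let
$f\colon X\to M=\Ga\bs G$ be a homotopy equivalence with a nilmanifold. Then $X$
admits an astheno-K\"ahler metric if and only if $f$ is homotopic to a
biholomorphism $X\to(M,J)$, where $J$ is an invariant complex structure of the
form \eqref{special} for which $\Psi$ is zero or indefinite.

In this case $(M,J)$ has an invariant astheno-K\"ahler metric. If $\Psi=0$, every
invariant Hermitian metric is both astheno-K\"ahler and SKT. If $\Psi\ne0$, the
invariant astheno-K\"ahler metrics are the zeros of a non-zero polynomial, and
$X$ has no SKT metric.
\end{teo}

To compare this with \cite{FPS}, suppose that $V=\C^2$ and write
\[
F=A\al^{\ol12}+B\al^{\ol22}+C\al^{1\ol1}+D\al^{1\ol2}+E\al^{12},
\]
where $\al^{\ol12}=\ol\al^1\we\al^2$ and so on. Then
\begin{equation}\label{plane}
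\Psi=-\bigl(|A|^2+|D|^2+|E|^2+2\Re(\ol BC)\bigr)\,i\al^{1\ol1}\we i\al^{2\ol2}.
\end{equation}
There is only one 2-plane, so $\Psi$ cannot be indefinite. This explains why, in
\cite[Theorem 1.2]{FPS}, either all invariant metrics are SKT or none is. We
obtain the following strengthening of that theorem.

\begin{cor}\label{six}
A compact complex threefold with the homotopy type of a nilmanifold admits an SKT
metric if and only if it is biholomorphic to a nilmanifold with an invariant
complex structure \eqref{special} satisfying
$|A|^2+|D|^2+|E|^2+2\Re(\ol BC)=0$.
\end{cor}

A finitely generated virtually nilpotent group has a subgroup of finite index
that is a lattice in a simply-connected nilpotent Lie group \cite{Mal}. Since
\eqref{special} makes $\al^1\we\dots\we\al^n$ closed, we also obtain

\begin{cor}
A compact aspherical astheno-K\"ahler manifold of dimension $n\ge3$ with
virtually nilpotent fundamental group is finitely covered by a complex
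nilmanifold of special type. This cover is at most 2-step, has $b_1\ge2n-2$, and
has trivial canonical bundle.
\end{cor}

The proof of Theorem~\ref{main} has two parts. The construction of the
biholomorphism and of the basis \eqref{special} occupies \S\S2--4. Here we assume
\eqref{special} and prove the assertions about metrics. The obstruction in the
proof below is of the kind used in \cite[Lemma 3.5]{ST} and \cite{LU}.

\begin{pro}\label{metrics}
Let $J$ be given by \eqref{special}, with $n\ge3$. Then $(M,J)$ has an
astheno-K\"ahler metric if and only if $\Psi$ is zero or indefinite, and the
second paragraph of Theorem~\ref{main} holds.
\end{pro}

\begin{proof}
Write $\al^n=\be+iJ\be$. By \eqref{basic}, $dd^c(\be\we J\be)=-\Psi$. We note
that a $(2,2)$-form that vanishes on all complex 2-planes is zero, by
polarization.

If $\om$ is any astheno-K\"ahler metric then $\int_M\Psi\we\om^{n-2}=0$. At each
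point, the integrand is a positive multiple of
$\sum_{j<k}\Psi(v_j,Jv_j,v_k,Jv_k)$, where $(v_j)$ is any unitary basis. Suppose
that $\Psi$ is neither zero nor indefinite. Then no two terms have opposite
signs, and we can choose $v_1,v_2$ so that the first is non-zero. The integrand
therefore has a fixed strict sign, which is a contradiction.

Now let $\om$ be invariant. We may add to $\al^n$ a combination of the other
$\al^j$ and multiply it by a positive constant so that $\om=\om_0+\be\we J\be$,
with $\om_0$ a positive $(1,1)$-form on $V$. This multiplies $\Psi$ by a positive
constant. Since $d\om_0=0=d^c\om_0$,
\[
dd^c\om=-\Psi,\qquad dd^c\om^{n-2}=-(n-2)\,\Psi\we\om_0^{n-3}.
\]
This settles the case $\Psi=0$. In general,
$\Psi\we\om_0^{n-3}=p(\om_0)\,\mathrm{vol}_V$ for a real polynomial $p$. If
$\om_0$ is close to a semi-positive form whose kernel is a 2-plane on which
$\Psi\ne0$, then $p(\om_0)$ has the sign of $\Psi$ on that plane. So if $\Psi$ is
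indefinite, $p$ takes both signs on the convex cone of positive forms, and
vanishes somewhere on it.

Finally, let $\om$ be any SKT metric and let $\gamma$ be a real
$(n-3,n-3)$-form on $V$. Then
\[
0=\int_M\om\we dd^c(\gamma\we\be\we J\be)=-\int_M\om\we\gamma\we\Psi.
\]
As $\gamma\we\Psi$ is a constant multiple of $\mathrm{vol}_V$, it must vanish.
This holds for all $\gamma$, so $\Psi=0$.
\end{proof}

\section{The Hodge index theorem}

In this section and the next, $X$ is any compact connected complex $n$-manifold
with an astheno-K\"ahler metric $\om$, and $\Phi=\om^{n-2}$. Forms and functions
are real and smooth unless we say otherwise. Let $\cZ$ be the space of 2-forms
$\si$ with $d\si=0=d^c\si$. It is invariant under $J$, and
\[
Q(\si,\tau)=\int_X\si\we J\tau\we\Phi
\]
is a symmetric bilinear form on it.

By Gauduchon's theorem \cite{Gau}, there is a metric $\om_G$ conformal to $\om$
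with $dd^c\om_G^{n-1}=0$, and the equation $dd^cu\we\om_G^{n-1}=h\,\om_G^n$ has a
solution $u$ if and only if $\int h\,\om_G^n=0$. We define
$\deg\si=\int\si\we\om_G^{n-1}$. For every function $u$ and every $\tau\in\cZ$,
\[
\deg dd^cu=0,\qquad Q(dd^cu,\tau)=\int_X dd^c(uJ\tau)\we\Phi=0.
\]

\begin{lem}\label{index}
Let $\si\in\cZ$.
\begin{enumerate}
\item[\rm(i)] If $\deg\si=0$ then $Q(\si,\si)\le0$, with equality only if
$\si=dd^cu$ for some $u$.
\item[\rm(ii)] Let $\xi\in\cZ$ be a non-zero semi-positive $(1,1)$-form. If
$Q(\si,\xi)=0$ then $Q(\si,\si)\le0$, with equality only if $\si=t\xi+dd^cu$ for
some $t\in\R$ and some $u$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), choose $u$ so that $\si'=\si-dd^cu$ satisfies $\si'\we\om^{n-1}=0$. The
Hodge--Riemann relations say that $\si'\we\si'\we\Phi$ is negative definite on
primitive $(1,1)$-forms and positive definite on forms of type $(2,0)+(0,2)$.
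Since $J=-1$ on the latter, $\si'\we J\si'\we\Phi$ is a negative multiple of
$|\si'|^2\om^n$. Now use $Q(\si,\si)=Q(\si',\si')$.

In (ii), $\deg\xi>0$ and $Q(\xi,\xi)\ge0$. Choose $t$ with $\deg(\si-t\xi)=0$ and
apply (i) to $Q(\si-t\xi,\si-t\xi)=Q(\si,\si)+t^2Q(\xi,\xi)$.
\end{proof}

We shall need three $J$-invariant spaces of 1-forms:
\[
\cH=\{x:dx=0=d^cx\},\qquad \cA_0=\cH+dC^\infty+d^cC^\infty,\qquad
\cA=\{\be:dd^c\be=0\}.
\]
Then $\cH\subset\cA_0\subset\cA$, and $\cA$ contains all closed forms. The space
$\cH$ consists of the real parts of closed holomorphic 1-forms. It injects into
$H^1(X,\R)$, because pluriharmonic functions on $X$ are constant. We write
$\dim\cH=2q$, and denote by $\La^2\cH\subset\cZ$ the span of the products of two
elements of $\cH$.

If $\be\in\cA$ then $d\be$ and $dJ\be$ lie in $\cZ$, and integrating
\eqref{basic} against $\Phi$ gives
\begin{equation}\label{null}
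Q(d\be,d\be)+Q(dJ\be,dJ\be)=0.
\end{equation}
The next lemma is a form of the inequality $h^{0,1}_A\le h^{0,1}_{BC}+1$ of
Chiose and R\u asdeaconu \cite{CR}.

\begin{lem}\label{aeppli}
The map $\cA\to\R^2$, $\be\mapsto(\deg d\be,\deg dJ\be)$, has kernel $\cA_0$. In
particular $\dim\cA/\cA_0\le2$. A closed form in $\cA_0$ is cohomologous to an
element of $\cH$, and $b_1(X)$ equals $2q$ or $2q+1$.
\end{lem}

\begin{proof}
The map vanishes on $\cA_0$. If it vanishes on $\be$, then \eqref{null} and
Lemma~\ref{index}(i) give $d\be=dd^cu$ and $dJ\be=dd^cv$. The form
$x=\be-d^cu-dv$ then satisfies $dx=0=dJx$, so $x\in\cH$.

If $x+dv+d^cu$ is closed, with $x\in\cH$, then $u$ is constant. Hence
$H^1(X,\R)/\cH$ injects into $\R^2$, and its image lies in $\{0\}\times\R$.
\end{proof}

The 3-form cohomology will enter through the closed form $d^c\Phi$. For
$\be\in\cA$ and $\tau\in\cZ$, the integral of $d^c(\be\we\tau\we\Phi)$ vanishes.
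By \eqref{dc}, this means that
\begin{equation}\label{parts}
\int_X\be\we\tau\we d^c\Phi=-Q(dJ\be,\tau).
\end{equation}

\section{A maximum principle along leaves}

Let $b=b_1(X)$, and let $x_1,\dots,x_b$ be closed forms that represent a basis of
$H^1(X,\R)$, the first $2q$ being a basis of $\cH$. If $b=2q$, the leaves defined
by $\cH$ are the fibres of the Albanese map. If $b=2q+1$ they may be non-compact,
and we shall use recurrence as a substitute for compactness.

\begin{pro}\label{leaf}
If $dd^cu$ belongs to the ideal generated by $\cH$ in the algebra of differential
forms, then $d^cu\we x_1\we\dots\we x_b=0$.
\end{pro}

\begin{proof}
We may assume that $x_1,\dots,x_{2q}$ are the real and imaginary parts of $q$
closed holomorphic 1-forms. Let $\hat X\to X$ be the covering with group
$H_1(X,\mathbb Z)/\mathrm{torsion}$. Primitives of the $x_j$ define a proper map
$\hat\pi\colon\hat X\to\R^b$, whose first $2q$ components form a holomorphic map
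$\varphi\colon\hat X\to\C^q$. The periods form a lattice in $\R^b$, so $\hat\pi$
covers a map $\pi\colon X\to T$ to a real torus. Each fibre of $\hat\pi$ projects
bijectively onto the corresponding fibre of $\pi$. By hypothesis, $u$ is
pluriharmonic on every regular fibre of $\varphi$.

Let $W$ be the open set, in $X$ or $\hat X$, where
$du\we x_1\we\dots\we x_{2q}\ne0$. Applying $J$ shows that the same set is
obtained with $d^cu$ in place of $du$. So it suffices to prove that $\pi$ is not
a submersion at any point of $W$. Suppose otherwise. By Sard's theorem, the set
$O$ of regular values of $\pi$ that lie in $\pi(W)$ is non-empty, and it is open.

If $b=2q$, a fibre over $O$ is a compact complex manifold on which $u$ is locally
constant. It therefore misses $W$, which is a contradiction.

Suppose then that $b=2q+1$, and write $\hat\pi=(\varphi,v)$. The function
\[
m(p)=\sup\{u(x):x\in W,\ \pi(x)=p\},\qquad p\in O,
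\]
is bounded and lower semicontinuous, so its points of continuity are residual in
$O$. The regular values of $\varphi$ are residual in $\C^q$. We may therefore
choose $(c,t)\in\C^q\times\R$ such that $c$ is a regular value of $\varphi$ and
the image $p_0$ of $(c,t)$ in $T$ is a point of $O$ at which $m$ is continuous.
Denote the image of $(c,t+s)$ by $p_s$.

Let $L$ be the union of those components of $\varphi^{-1}(c)$ on which $u$ is not
constant. It is a closed complex submanifold of $\hat X$, and $v|_L$ is proper.
The set $W\cap\varphi^{-1}(c)$ is the complement in $L$ of the zeros of the
holomorphic 1-form $\pd(u|_L)$, and these zeros have real codimension at least 2.
If $p_s\in O$, then $L_s=L\cap\{v=t+s\}$ is a non-empty compact real hypersurface
of $L$. Thus $W\cap L_s$ is dense in $L_s$, and
\[
\max_{L_s}u=m(p_s).
\]

Since $T$ is a compact group, there is a sequence $s_j\to\infty$ for which both
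$p_{s_j}$ and $p_{-s_j}$ tend to $p_0$. The function $u|_L$ is pluriharmonic and
is constant on no component, so it has no local maximum. For large $j$ it follows
that
\[
u\le\max\{m(p_{s_j}),m(p_{-s_j})\}\quad\text{on the compact set }
L\cap\{|v-t|\le s_j\}.
\]
In the limit, $u\le m(p_0)$ on all of $L$. But equality holds at a point of
$L_0$, which is then a maximum of $u|_L$. This is again a contradiction.
\end{proof}

\section{Deforming the homotopy equivalence}

We now complete the proof of Theorem~\ref{main}. Let $X$ be astheno-K\"ahler and
let $f\colon X\to M$ be a homotopy equivalence, which we may take to be smooth.
Then $\dim M=2n$, and we shall use two properties of
$f^*\colon\La^*\g^*\to\Omega^*(X)$. It is an isomorphism on cohomology, by
Nomizu's theorem. It is also \emph{injective}, because every non-zero element of
$\La^*\g^*$ divides the volume form and $f$ has non-zero degree. Both properties
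hold for any smooth map homotopic to $f$.

Our plan is to choose good representatives for the forms $f^*e$, one layer of
$\g^*$ at a time, as is done for K\"ahler manifolds in \cite{DGMS}. Here there is
no $dd^c$-lemma, and \S\S2,3 will take its place.

For a subspace $P\subset\g^*$ with $dP\subset\La^2P$, put
\[
P^+=\{e\in\g^*:de\in\La^2P\}\supset P.
\]
The annihilator $I$ of $P$ is an ideal, and $P^+$ is the annihilator of $[\g,I]$.
By nilpotency, $P^+\ne P$ unless $P=\g^*$. We write $K=\{0\}^+$ for the space of
closed elements of $\g^*$.

\begin{lem}\label{gauge}
For any linear map $\lambda\colon P^+\to C^\infty(X)$ that vanishes on $P$, there
is a map $f'$ homotopic to $f$ with $f'^*e=f^*e+d\lambda(e)$ for all $e\in P^+$.
\end{lem}

\begin{proof}
Choose a smooth map $Y\colon X\to I$ with $e(Y)=\lambda(e)$ for all $e\in P^+$,
and use the right action of $G$ on $M$ to define $f'=f\cdot\exp Y$. The maps
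$f\cdot\exp(tY)$ give a homotopy. If $\mu$ is the Maurer--Cartan form, then
\[
f'^*\mu=\Ad(\exp(-Y))f^*\mu+(\exp Y)^*\mu\equiv f^*\mu+dY\pmod{[\g,I]}.\qedhere
\]
\end{proof}

Let $P_0\subset K$ correspond to $\cH$ under the isomorphism $K\cong H^1(X,\R)$.
By Lemma~\ref{gauge} with $P=\{0\}$, we may assume from now on that
\[
f^*P_0=\cH.
\]

\begin{lem}\label{rigid}
Let $e\in\g^*$. If $f^*de$ equals $dd^cu$ for some $u$ and lies in the ideal
generated by $\cH$, then $de=0$. In particular, $\La^2\cH\cap dd^cC^\infty=\{0\}$.
\end{lem}

\begin{proof}
Suppose that $e\notin K$. The form $f^*e-d^cu$ is closed, so after adding an
element of $K$ to $e$ we have $f^*e=d^cu+dv$. The sequence
$K\subset K^+\subset K^{++}\subset\cdots$ exhausts $\g^*$, so it has a term $P$
with $e\in P^+\setminus P$. Lemma~\ref{gauge} provides a map $f'$ with
$f'^*=f^*$ on $K$ and $f'^*e=d^cu$. If $e^1,\dots,e^b$ is a basis of $K$, then
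$f'^*(e\we e^1\we\dots\we e^b)=0$ by Proposition~\ref{leaf}. This contradicts the
injectivity of $f'^*$.

An element of $\La^2\cH$ has the form $f^*s$ with $s\in\La^2P_0$. If it is exact
on $X$ then $s=de$ for some $e\in\g^*$, and the last assertion follows.
\end{proof}

The next layer is $P_1=P_0^+$, which contains $K$. If $e\in P_1$ then
$d(f^*e)\in\La^2\cH\subset\cZ$, so $f^*e\in\cA$. If moreover $f^*e\in\cA_0$, then
$de=0$ by Lemma~\ref{rigid}, and $e\in P_0$ by Lemma~\ref{aeppli}. Thus $f^*$
induces an injection
\begin{equation}\label{inj}
P_1/P_0\hookrightarrow\cA/\cA_0,\qquad\text{and so}\qquad r:=\dim P_1/P_0\le2.
\end{equation}

Suppose that $r=2$, so that \eqref{inj} is onto. Given $e^1\in P_1\setminus P_0$,
there is $e^2\in P_1$ with $Jf^*e^1=f^*e^2+dv+d^cu$, that is,
\[
J(f^*e^1-du)=f^*e^2+dv.
\]
Since $J$ acts as a complex structure on $\cA/\cA_0$, the elements $e^1,e^2$ are
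independent modulo $P_0$. By Lemma~\ref{gauge} with $P=P_0$, we may absorb $du$
and $dv$ into $f$. To sum up, if $r\ne0$ we may assume that there is
$\be\in\cA\setminus\cA_0$ with
\begin{equation}\label{layer}
f^*P_1=\cH\oplus\langle\be\rangle\quad(r=1),\qquad\qquad
f^*P_1=\cH\oplus\langle\be,J\be\rangle\quad(r=2).
\end{equation}
The main point is that there are no further layers.

\begin{pro}\label{stop}
$P_1=\g^*$.
\end{pro}

\begin{proof}
Suppose not. Then $r\ge1$, and there exists $e\in P_1^+\setminus P_1$. Put
$F_1=d\be$ and $F_2=dJ\be$. These lie in $\cZ$, and by Lemma~\ref{aeppli} their
degrees are not both zero. By \eqref{layer},
\begin{equation}\label{de}
f^*de=c\,\be\we J\be+\be\we y_1+J\be\we y_2+\tau,\qquad
c\in\R,\quad y_1,y_2\in\cH,\quad\tau\in\La^2\cH,
\end{equation}
where $c=0$ and $y_2=0$ if $r=1$. As $e\notin P_1$, the coefficients $c,y_1,y_2$
are not all zero.

\medskip\noindent\emph{Step 1: two identities.} Differentiating \eqref{de} gives
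\[
c\,(F_1\we J\be-\be\we F_2)+F_1\we y_1+F_2\we y_2=0.
\]
If $r=2$ then $F_1,F_2\in\La^2\cH$, and the injectivity of $f^*$ allows us to
compare coefficients of $\be$ and $J\be$. We get $cF_1=0=cF_2$. So in either case
$c=0$ and $F_1\we y_1+F_2\we y_2=0$. Multiplying this by $Jz\we\Phi$ and
integrating, we obtain
\begin{equation}\label{one}
Q(F_1,Jy_1\we z)+Q(F_2,Jy_2\we z)=0,\qquad z\in\cH.
\end{equation}

On the other hand, $f^*de\we z$ is exact and $d^c\Phi$ is closed, so
$\int f^*de\we z\we d^c\Phi=0$. The term $\tau$ contributes nothing to this
integral, because $d^c(\tau\we z)=0$. Applying \eqref{parts} to $\be$ and to
$J\be$, we obtain
\begin{equation}\label{two}
Q(F_1,y_2\we z)=Q(F_2,y_1\we z),\qquad z\in\cH.
\end{equation}

\medskip\noindent\emph{Step 2: the index theorem.} The form
\[
\xi=y_1\we Jy_1+y_2\we Jy_2\in\La^2\cH
\]
is semi-positive and non-zero. Taking $z=y_1$ in \eqref{one} and $z=Jy_2$ in
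\eqref{two} gives
\[
Q(F_1,y_1\we Jy_1)=-Q(F_2,y_1\we Jy_2)=-Q(F_1,y_2\we Jy_2).
\]
Taking $z=y_2$ in \eqref{one} and $z=Jy_1$ in \eqref{two} gives
\[
Q(F_2,y_2\we Jy_2)=-Q(F_1,y_2\we Jy_1)=-Q(F_2,y_1\we Jy_1).
\]
Hence $Q(F_1,\xi)=0=Q(F_2,\xi)$, and Lemma~\ref{index}(ii) shows that
$Q(F_j,F_j)\le0$. These two numbers add up to zero by \eqref{null}, so both
vanish and
\begin{equation}\label{Fj}
F_j=t_j\xi+dd^cu_j,\qquad j=1,2.
\end{equation}
Comparing degrees, we see that $(t_1,t_2)\ne(0,0)$.

\medskip\noindent\emph{Step 3: the case $r=1$.} By \eqref{Fj}, $\xi$ is exact, so
$\xi=f^*de'$ for some $e'\in P_1$. The form $J\be-d^cu_2-t_2f^*e'$ is closed, and
therefore lies in $f^*K+dC^\infty$. It follows that the image of \eqref{inj}
contains the class of $J\be$ as well as that of $\be$. This contradicts $r=1$.

\medskip\noindent\emph{Step 4: the case $r=2$.} Now $F_j\in\La^2\cH$, so
$F_j=t_j\xi$ by Lemma~\ref{rigid}. Then \eqref{null} gives $Q(\xi,\xi)=0$, whence
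$\xi\we\xi=0$. This means that, at each point, $y_1$ and $y_2$ lie in a common
complex line. Therefore $\xi\we y_1=0=\xi\we y_2$, and by \eqref{dc} and
\eqref{de},
\[
d^c(f^*de)=-t_2\,\xi\we y_1+t_1\,\xi\we y_2=0.
\]
Thus $f^*e\in\cA$. Since \eqref{inj} is onto, there is $e'\in P_1$ with
$f^*(e-e')\in\cA_0$, so that $f^*d(e-e')=dd^cu$ for some $u$. By \eqref{de}, this
form lies in the ideal generated by $\cH$. Lemma~\ref{rigid} gives $e-e'\in K$,
and so $e\in P_1$, contrary to our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{stop}, $2n=2q+r$, so $r$ is $0$ or $2$. In both cases
$f^*\g^*$ is invariant under $J$. As $f^*$ is injective, there is a unique
invariant almost complex structure on $M$, also denoted by $J$, for which $f^*$
commutes with $J$ on $\g^*$. Then $f^*$ preserves types. Since $J$ is integrable
on $X$, the differential of an invariant $(1,0)$-form on $M$ has no $(0,2)$
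component. Hence $J$ is integrable on $M$, and $f$ is holomorphic. The space
$P_0$ is $J$-invariant and has codimension at most 2, and $d\g^*\subset\La^2P_0$.
So $J$ is of the form \eqref{special}.

It remains to see that $f$ is a biholomorphism; for tori this step is familiar
from \cite{Cat}. Being a holomorphic homotopy equivalence, $f$ has degree 1, and
is therefore a proper modification of the manifold $M$. Let $\Delta\subset X$ be
the zero set of its Jacobian, which is empty or a hypersurface. By Zariski's main
theorem, $S=f(\Delta)$ has complex codimension at least 2, and $f$ maps
$X\setminus\Delta$ isomorphically onto $M\setminus S$. With real coefficients,
$H^1(M)\to H^1(M\setminus S)$ is an isomorphism, and hence so is
$H^1(X)\to H^1(X\setminus\Delta)$. The exact sequence of the pair then shows that
\[
H_{2n-2}(\Delta)\cong H^2(X,X\setminus\Delta)\longrightarrow
H^2(X)\cong H_{2n-2}(X)
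\]
is injective. If $\Delta$ were non-empty, its fundamental class would be non-zero
in $X$. But $f_*$ annihilates this class because $\dim_\C S\le n-2$, whereas
$f_*$ is an isomorphism. So $\Delta$ is empty and $f$ is a biholomorphism.

The remaining assertions, and the converse, follow from
Proposition~\ref{metrics}.
\end{proof}

\section{The underlying Lie algebras}

We can now say exactly which nilmanifolds carry an astheno-K\"ahler structure. As
usual, $(0,0,0,12,13)$ denotes the Lie algebra with $de^1=de^2=de^3=0$,
$de^4=e^1\we e^2$ and $de^5=e^1\we e^3$.

\begin{teo}\label{real}
A nilmanifold $M=\Ga\bs G$ of dimension $2n\ge6$ admits a complex structure,
invariant or not, with an astheno-K\"ahler metric if and only if $\g$ is at most
2-step, $\dim[\g,\g]\le2$, and $\g$ is isomorphic to neither of
\begin{equation}\label{except}
(0,0,0,12,13)\oplus\R^{2n-5},\qquad(0,0,0,0,12+34)\oplus\R^{2n-5}.
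\end{equation}
\end{teo}

For $n=3$ this leaves the abelian algebra and the four algebras of
\cite[Theorem 3.2]{FPS}. We shall use the existence part of that theorem, which
says that each of
\begin{equation}\label{three}
(0,0,0,0,13+42,14+23),\quad(0,0,0,0,12,14+23),\quad(0,0,0,0,12,34)
\end{equation}
has a complex structure \eqref{special} with $\Psi=0$. These are the algebras
defined by the 2-dimensional subspaces of $\La^2\R^4$ on which the wedge product
is not identically zero.

We first need some linear algebra. Let $V$ be a real vector space of even
dimension and let $F$ be a complex 2-form on it. A complex structure on $V$ is
determined by its space $L$ of $(0,1)$-vectors, which can be any subspace with
$V_\C=L\oplus\ol L$. We call it \emph{adapted} if $F|_L=0$, that is, if
$F^{0,2}=0$. Part (ii) of the next lemma is close to a result of Barberis,
Moroianu and Tolcachier \cite{BMT}, who use the normal form of pencils to find a
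complex structure on every even-dimensional 2-step algebra with 2-dimensional
centre.

\begin{lem}\label{extend}
{\rm(i)} Let $U\subset V$ be a real subspace on which $F$ is non-degenerate.
Identify the $F$-orthogonal complement $N$ of $U_\C$ with $(V/U)_\C$ by
projection, so that $F|_N$ is a complex 2-form on $V/U$. If $L_U$ and $L'$ are
adapted structures on $U$ and $V/U$, then $L_U\oplus L'\subset U_\C\oplus N$ is
an adapted structure on $V$.

{\rm(ii)} An adapted structure always exists. So every adapted structure on $U$
extends to one on $V$.
\end{lem}

\begin{proof}
The subspace $L=L_U\oplus L'$ is isotropic and has half the dimension of $V_\C$.
A vector in $L\cap\ol L$ projects to zero in $(V/U)_\C$, so it lies in
$L_U\cap\ol L_U=\{0\}$. This proves (i). In (ii) there is nothing to prove if
$F=0$. Otherwise choose a real 2-plane $U$ on which $F\ne0$. Every complex
structure on $U$ is adapted, and we conclude by (i) and induction.
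\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
If $M$ has an astheno-K\"ahler structure then, by Theorem~\ref{main}, $\g$ has a
complex structure \eqref{special} with $\Psi$ zero or indefinite. Thus $\g$ is at
most 2-step, and $d\g^*$ is spanned by $F_1$ and $F_2$. For the first algebra in
\eqref{except} we would have $F_1=x\we y$ and $F_2=x\we z$ with $x,y,z$
independent, and
\[
\Psi=-x\we Jx\we(y\we Jy+z\we Jz).
\]
For the second, $F$ would be a non-zero complex multiple of a real form of rank
4, necessarily of type $(1,1)$. Then $\Psi=\pm x\we Jx\we y\we Jy$ with
$x,Jx,y,Jy$ independent. In both cases $\Psi$ is neither zero nor indefinite.

Conversely, let $\g$ be as stated. It has a 2-dimensional central subspace
containing $[\g,\g]$, because the centre has even dimension if
$\dim[\g,\g]\le1$. Let $V$ be the quotient, and put
$\Pi=d\g^*\subset\La^2V^*$. Any two forms spanning $\Pi$ are the real and
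imaginary parts of $F=d\al^n$, for some complex 1-form $\al^n$ whose real and
imaginary parts span a complement to $V^*$. By Proposition~\ref{metrics}, it is
enough to find such an $F$ and an adapted structure on $V$ for which $\Psi$ is
zero or indefinite. Let $2k$ be the greatest rank of an element of $\Pi$.

\medskip\noindent\emph{Case 1: $k\le1$.} If $\dim\Pi=2$, its elements have a
common factor and $\g$ is the first algebra in \eqref{except}. Otherwise we can
take $F=0$ or $F=x\we Jx$, and $\Psi=0$.

\medskip
In the other cases, choose $\si_1,\si_2$ spanning $\Pi$, with $\si_1$ of rank
$2k$, and let $F=\si_1+i\varepsilon\si_2$. Choose a subspace $U\subset V$ of
dimension $2\min(k,3)$ on which $\si_1$ is non-degenerate. Give $U$ a complex
structure $J_0$ for which $\si_1$ is a $(1,1)$-form with signs $(+,+)$ if $k=2$,
and $(+,+,-)$ if $k\ge3$. Then $\si_1\we\si_1$ is positive on some complex
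2-plane of $U$, and if $k\ge3$ it is negative on another.

For small $\varepsilon>0$, the form $F|_U$ is non-degenerate and is the pull-back
of $\si_1|_U$ by an element of $GL(U_\C)$ close to the identity. So $U$ has an
$F$-adapted structure $L_U$ close to $J_0$. For this structure $\Psi|_U$ is close
to $\si_1\we\si_1$, and so takes the strict signs just described. We fix such an
$\varepsilon$.

\medskip\noindent\emph{Case 2: $k\ge3$.} Extend $L_U$ to $V$ by
Lemma~\ref{extend}. Then $\Psi$ is indefinite.

\medskip\noindent\emph{Case 3: $k=2$.} The cube of every element of $\Pi$
vanishes, so the same holds in $\Pi_\C$. Thus $F$ has rank 4, and the space $N$
of Lemma~\ref{extend} is its kernel. If $N=\ol N$, then $N$ is the kernel common
to $\si_1$ and $\si_2$. In that case $\g$ is either the second algebra in
\eqref{except}, or the sum of $\R^{2n-6}$ and one of the algebras \eqref{three}.
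On the latter, a product structure has $\Psi=0$.

Suppose finally that $N\ne\ol N$. A generic $v\in N$ has $\ol v\notin N$, and its
image in $(V/U)_\C$ is not proportional to a real vector. As $F|_N=0$, every
complex structure $L'$ on $V/U$ is adapted, and we may choose one containing $v$.
Give $V$ the structure $L_U\oplus L'$. Choose $w\in V$ with $F(\ol v,w)\ne0$.
Since $F(\ol v,v)=0$, the vectors $\Re v$ and $w$ generate a complex 2-plane. On
this plane, take coordinates $\al^1,\al^2$ with $v$ dual to $\ol\al^2$. In the
notation of \eqref{plane}, the condition $v\in N$ gives $B=D=0$, and
$F(\ol v,w)\ne0$ gives $(A,E)\ne(0,0)$. So $\Psi$ is negative on this plane. It
is positive on $U$, and is therefore indefinite.
\end{proof}

\begin{exa}
Let $H_{2k+1}$ be the real Heisenberg group, with $k\ge1$, and let $l$ be odd
with $2k+1+l\ge6$. A compact quotient of $H_{2k+1}\times\R^l$ carries an
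astheno-K\"ahler structure if and only if $k\ne2$. In particular, no compact
complex threefold with the homotopy type of a quotient of $H_5\times\R$ has an
SKT metric.
\end{exa}

\begin{oss}
For $n\ge4$, one cannot replace `astheno-K\"ahler' by `SKT' in
Theorem~\ref{main}. A product of two primary Kodaira surfaces is SKT, but has
only $n-2$ independent closed $(1,0)$-forms. It is conceivable that an SKT
manifold of dimension $n\ge4$ with the homotopy type of a nilmanifold must still
be biholomorphic to a nilmanifold with an invariant complex structure. We have
not proved this. The form $Q$ requires a $dd^c$-closed form of type $(n-2,n-2)$,
and an SKT metric supplies one directly only when $n=3$.
\end{oss}

\end{document}
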